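\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\inner}[2]{\langle {#1}, {#2} \rangle}

\begin{document}

\title{Quantum Graph Homomorphisms via Cyclic Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ortiz and Paulsen showed that commuting, finite dimensional and classical
strategies for the graph homomorphism game are detected by the traces,
finite dimensional representations and abelian representations of a
C*-algebra. We give a simpler, self-contained proof. We first show that if
certain cyclic subspaces belonging to one player are orthogonal, then the
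projections onto them supply a representation, a trace and a winning
strategy all at once. Both directions of the trace characterization then
reduce to checking this orthogonality. Finally, we obtain the existence of
quantum cores by minimizing a rank.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ and $H$ be finite graphs. Two players who share entanglement can
sometimes convince a referee that they know a homomorphism from $G$ to $H$
when there is none. This was studied for colorings in \cite{CMNSW} and for
general graphs by L.~Man\v{c}inska and D.~Roberson \cite{MR}. C.~Ortiz and
V.~Paulsen attached a C*-algebra $\cl A(G,H)$ to the game. Their main
theorem \cite[Theorem~4.7]{OP} reads off the existence of winning
strategies from the traces and representations of this algebra.

Their proof, like that of its extension to synchronous games in
\cite{HMPS}, rests on the description of synchronous correlations in
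\cite[Theorem~5.5]{PSSTW}. Written out in full, it involves two
constructions. To go from a strategy to the algebra, one obtains a trace on
Alice's operators and passes to a quotient on which the trace is faithful,
so that the relations of the game hold. To go back, one builds a second
player out of right multiplication on the GNS space of the trace. Other
treatments of the first direction can be found in \cite[Section~8]{BHK} and
\cite[Section~2.4]{DM}.

Our aim is to show that one construction does both jobs. We keep only Bob's
measurements and the shared vector, and we ask that the cyclic subspaces
generated by incompatible answers be orthogonal. A winning strategy yields
this condition in three lines and a trace yields it in one. The orthogonal
projections onto these subspaces then give everything else. The only
theorem that we quote is the GNS construction for a state.

The ingredients have a history. Restricting to the cyclic subspace of Bob's
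algebra is the ``minimal realisation'' of \cite[Definition~5.7]{PSSTW}, and
the computation \eqref{trace} below is the trace argument of that paper.
The subspaces that we attach to individual answers are an analogue of the
supports of residual states, which are used in finite dimensions in
\cite[Lemma~3.2]{MRV}. The use of a maximally entangled vector to turn
matrices into a strategy is as in \cite{CMNSW, MR}. What we add is the
reduction of both directions to the single Lemma~\ref{key}.

Finally, the other goal of \cite{OP} is the existence of quantum cores,
which is reached there through Banach generalized limits and Zorn's lemma.
We prove it in a few lines of linear algebra, and the proof also covers the
finite dimensional model, which is left out in \cite{OP}.

\section{The Game and its C*-algebra}

Graphs are finite, non-empty, undirected and without loops, and $\sim$
denotes adjacency. We write $G \to H$ if there is a {\bf graph
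homomorphism} from $G$ to $H$, that is, a map $f: V(G) \to V(H)$ that
preserves adjacency. Hilbert spaces are non-zero, inner products are linear
in the first variable, and representations of C*-algebras are unital.

In the homomorphism game, Alice and Bob are asked $v, w \in V(G)$ and
answer $x,y \in V(H)$, respectively. Call the tuple $(v,w,x,y)$
{\bf losing} if
\[ (v=w \text{ and } x \ne y) \quad \text{or} \quad
   (v \sim w \text{ and } x \nsim y). \]
A family of conditional probabilities $p(x,y|v,w)$ is {\bf winning} if it
vanishes on every losing tuple.

By a {\bf measurement system} on a Hilbert space we mean orthogonal
projections $\{B_{v,x} : v \in V(G),\ x \in V(H)\}$ with
$\sum_x B_{v,x} = I$ for every $v$. A {\bf qc-strategy} is a family of the
form
\[ p(x,y|v,w) = \inner{A_{v,x}B_{w,y}\psi}{\psi}, \]
where $\{A_{v,x}\}$ and $\{B_{w,y}\}$ are measurement systems on a Hilbert
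space $\cl H$, every $A_{v,x}$ commutes with every $B_{w,y}$, and
$\psi \in \cl H$ is a unit vector. It is a {\bf q-strategy} if one can take
$\cl H = \cl H_A \otimes \cl H_B$ to be finite dimensional, with the
$A_{v,x}$ acting on the first factor and the $B_{w,y}$ on the second. We
write $G \stackrel{t}{\to} H$ if a winning $t$-strategy exists.

\begin{defn}[\cite{OP}]
A {\bf representation of the game} is a measurement system $\{E_{v,x}\}$
such that $E_{v,x}E_{w,y} = 0$ for every losing tuple $(v,w,x,y)$. If there
is one, we write $G \stackrel{C^*}{\to} H$ and let $\cl A(G,H)$ be the
universal unital C*-algebra generated by projections $e_{v,x}$ that obey
these relations.
\end{defn}

The relations with $v=w$ hold in any measurement system, so this agrees
with the definition in \cite{OP}. Universality means that the
representations of the game correspond to the representations of
$\cl A(G,H)$ via $e_{v,x} \mapsto E_{v,x}$. A {\bf trace} is a state $\tau$
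with $\tau(ab) = \tau(ba)$ for all $a,b$. Any assertion that $\cl A(G,H)$
has a trace or a representation includes the assertion that it exists.

\section{Cyclic Subspaces and Graph Homomorphisms}

Let $\{B_{v,x}\}$ be a measurement system on $\cl H$, let $\cl B$ be the
unital $*$-algebra that it generates, and let $\psi \in \cl H$ be a unit
vector. Set
\[ \cl K = \overline{\cl B \psi}, \qquad
   \cl K_{v,x} = \overline{\cl B B_{v,x} \psi} \subseteq \cl K. \]
The condition that we shall study is
\begin{equation}\label{orth}
\cl K_{v,x} \perp \cl K_{w,y} \quad \text{for every losing tuple }
(v,w,x,y). \tag{$\perp$}
\end{equation}

\begin{lemma}\label{key}
Assume \eqref{orth}, and let $E_{v,x}$ be the orthogonal projection of
$\cl K$ onto $\cl K_{v,x}$. Then:
\begin{enumerate}
\item[(a)] $\{E_{v,x}\}$ is a representation of the game on $\cl K$,
\item[(b)] $\{E_{v,x}\}$, $\{B_{w,y}|_{\cl K}\}$ and $\psi$ give a winning
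qc-strategy,
\item[(c)] $\tau(a) = \inner{a\psi}{\psi}$ is a trace on the C*-algebra
$\cl E$ generated by the $E_{v,x}$, and hence pulls back to a trace on
$\cl A(G,H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $v$ the subspaces $\cl K_{v,x}$ are mutually orthogonal, and
$b\psi = \sum_x bB_{v,x}\psi$ for every $b \in \cl B$. Hence
$\cl K = \bigoplus_x \cl K_{v,x}$, which together with \eqref{orth} is (a).
Taking $b=I$ shows that
\begin{equation}\label{same}
E_{v,x}\psi = B_{v,x}\psi.
\end{equation}

The subspaces $\cl K$ and $\cl K_{v,x}$ are invariant under the
self-adjoint operator $B_{w,y}$, so $E_{v,x}$ commutes with
$B_{w,y}|_{\cl K}$. By \eqref{same} we have
$E_{v,x}B_{w,y}\psi = E_{v,x}E_{w,y}\psi$, which is $0$ on losing tuples.
This proves (b).

Finally, let $a \in \cl E$, $E = E_{v,x}$ and $B = B_{v,x}|_{\cl K}$. Since
$a$ commutes with $B$,
\begin{equation}\label{trace}
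\tau(aE) = \inner{aB\psi}{\psi} = \inner{a\psi}{B\psi}
= \inner{a\psi}{E\psi} = \tau(Ea).
\end{equation}
Moving one factor at a time gives $\tau(ac) = \tau(ca)$ for every product
$c$ of generators. These products span a dense subspace of $\cl E$, and (c)
follows.
\end{proof}

We can now prove the theorem of Ortiz and Paulsen.

\begin{thm}[{\cite[Theorem~4.7]{OP}}]\label{main}
Let $G$ and $H$ be graphs.
\begin{enumerate}
\item $G \stackrel{qc}{\to} H$ if and only if $\cl A(G,H)$ has a trace.
\item $G \stackrel{qc}{\to} H$ implies $G \stackrel{C^*}{\to} H$.
\item $G \stackrel{q}{\to} H$ if and only if some representation of
$\cl A(G,H)$ is finite dimensional.
\item $G \to H$ if and only if some representation of $\cl A(G,H)$ has
abelian range.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{key}, statements (1) and (2) will follow once we see that a
winning qc-strategy and a trace each give rise to \eqref{orth}.

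First let $\{A_{v,x}\}$, $\{B_{w,y}\}$ and $\psi$ give a winning
qc-strategy. If $(v,w,x,y)$ is losing, then
$\|A_{v,x}B_{w,y}\psi\|^2 = p(x,y|v,w) = 0$. Since $A_{v,x}$ commutes with
$\cl B$, it vanishes on all of $\cl K_{w,y}$. Applying this to the tuples
$(v,v,x',x)$ shows that $A_{v,x} = I - \sum_{x' \ne x} A_{v,x'}$ is the
identity on $\cl K_{v,x}$. Thus, for a losing tuple,
\[ \cl K_{v,x} \subseteq \operatorname{ran} A_{v,x} \quad \text{and} \quad
   \cl K_{w,y} \subseteq \ker A_{v,x}, \]
which gives \eqref{orth}.

Next let $\tau$ be a trace on $\cl A(G,H)$, with GNS representation $\pi$
and unit vector $\psi$, and set $B_{v,x} = \pi(e_{v,x})$. For a losing
tuple and $a,b \in \cl A(G,H)$,
\[ \inner{\pi(ae_{v,x})\psi}{\pi(be_{w,y})\psi}
 = \tau(e_{w,y}b^*ae_{v,x}) = \tau(b^*ae_{v,x}e_{w,y}) = 0, \]
which again gives \eqref{orth}.

We turn to (3). For a winning q-strategy the space $\cl K$ is finite
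dimensional, so Lemma~\ref{key}(a) provides the representation. Conversely,
let $\{E_{v,x}\}$ represent the game on $\bb C^d$, let $u_1, \dots, u_d$ be
the standard basis and put $\psi = d^{-1/2}\sum_i u_i \otimes u_i$. The
transposes $E_{w,y}^T$ form a measurement system, and the q-strategy
\[ \inner{(E_{v,x} \otimes E_{w,y}^T)\psi}{\psi}
   = \tfrac1d \operatorname{Tr}(E_{v,x}E_{w,y}) \]
vanishes on losing tuples.

For (4), a homomorphism $f$ gives the representation
$E_{v,x} = \delta_{f(v),x}$ on $\bb C$. Conversely, if the projections in a
representation commute, then
\[ I = \prod_v \sum_x E_{v,x}
     = \sum_{f: V(G) \to V(H)} \ \prod_v E_{v,f(v)}. \]
Choose an $f$ whose term is non-zero. Then $E_{v,f(v)}E_{w,f(w)} \ne 0$ for
all $v,w$, so $v \sim w$ forces $f(v) \sim f(w)$.
\end{proof}

The argument also identifies the probabilities, which is the form of the
result used in \cite[Section~5]{OP}.

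\begin{cor}\label{densities}
The winning qc-strategies are exactly the families
$p(x,y|v,w) = \tau(e_{v,x}e_{w,y})$, where $\tau$ is a trace on
$\cl A(G,H)$.
\end{cor}

\begin{proof}
By \eqref{same}, the strategy in Lemma~\ref{key}(b) is
\[ \inner{E_{v,x}B_{w,y}\psi}{\psi} = \inner{E_{v,x}E_{w,y}\psi}{\psi}
 = \inner{B_{v,x}B_{w,y}\psi}{\psi}. \]
The middle term is the value at $e_{v,x}e_{w,y}$ of the trace in
Lemma~\ref{key}(c). If we start from a winning strategy $p$, then $A_{v,x}$
is the identity on $\cl K_{v,x}$ and zero on $\cl K_{v,y}$ for $y \ne x$.
So it agrees with $E_{v,x}$ on $\cl K$, and the first term is $p(x,y|v,w)$.
If we start from a trace $\tau$, then the last term is
$\tau(e_{v,x}e_{w,y})$.
\end{proof}

\begin{remark}
The earlier proofs are not long, so we say exactly what has been saved. The
computation \eqref{trace} is kept. The following three steps no longer need
arguments of their own.
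\begin{itemize}
\item The identity $A_{v,x}\psi = B_{v,x}\psi$ is obtained in \cite{HMPS}
from equality in the Cauchy--Schwarz inequality, and algebraically in
\cite[Lemma~8.4]{BHK}. Its counterpart \eqref{same} just names the
components of $\psi$ in an orthogonal sum.
\item The relations of the game are obtained in \cite{OP, HMPS} by making
the trace faithful, and the argument of \cite{DM} likewise works with a
faithful state. Here the relations are a restatement of \eqref{orth}. In
particular, (2) and the forward half of (3) do not use
Lemma~\ref{key}(c).
\item In the converse, one must check that right multiplication on the GNS
space is well defined, bounded and self-adjoint. Our $E_{v,x}$ does send
$b\psi$ to $bB_{v,x}\psi$, but it is an orthogonal projection by
definition, and the forward direction has already constructed it.
\end{itemize}
\end{remark}

\begin{remark}
The only property of the losing tuples needed for statements (1)--(3) and
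Corollary~\ref{densities} is that $(v,v,x,y)$ is losing when $x \ne y$. The
same proofs therefore apply to every synchronous game, as does the proof of
(4) with deterministic strategies in place of homomorphisms. When $G$ has
no edges, Corollary~\ref{densities} is the description of synchronous
commuting correlations by traces from \cite{PSSTW}.
\end{remark}

\section{Existence of Quantum Cores}

Let $G$ have $n$ vertices and let $t \in \{l,q,qa,qc,vect\}$. The three
types of strategy that we have not yet met are recalled in the appendix.
Following \cite{OP}, a winning $t$-strategy $p$ for the game from $G$ to
$G$ defines a linear map $\phi_p : M_n \to M_n$ by
\[ \phi_p(\varepsilon_{v,w}) = \sum_{x,y} p(x,y|v,w)\, \varepsilon_{x,y}, \]
where the $\varepsilon_{v,w}$ are the matrix units. Let $\cl I_t(G)$ be the
set of those maps $\phi_p$ that are idempotent, ordered by
\[ \rho \le \phi \iff \rho \circ \phi = \phi \circ \rho = \rho. \]

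\begin{defn}
A {\bf quantum $t$-core} for $G$ is a winning $t$-strategy $r$ for the game
from $G$ to $G$ such that $\phi_r$ is a minimal element of $\cl I_t(G)$.
\end{defn}

For $t \ne q$, this definition is from \cite{OP} and the next result is
\cite[Theorem~6.7]{OP}. The proof given there needs the set of strategies
to be closed. Ours imitates the classical construction of the core of a
graph, in which one takes a smallest retract.

\begin{thm}
Every graph has a quantum $t$-core for each $t \in \{l,q,qa,qc,vect\}$.
\end{thm}

\begin{proof}
The strategy $p(x,y|v,w) = \delta_{v,x}\delta_{w,y}$ is winning and
$\phi_p$ is the identity, so $\cl I_t(G)$ is non-empty. Choose
$\phi \in \cl I_t(G)$ whose range has the least dimension, and suppose that
$\rho \in \cl I_t(G)$ satisfies $\rho \le \phi$. Since
$\rho = \phi \circ \rho$, the range of $\rho$ lies in that of $\phi$, and
by our choice the two ranges are equal. An idempotent fixes its range
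pointwise, so $\rho \circ \phi = \phi$. But $\rho \circ \phi = \rho$, and
hence $\rho = \phi$.
\end{proof}

\section*{Appendix: Background Material}

The GNS construction \cite[Section~VIII.5]{Co} is used in the following
form. If $\tau$ is a state on a unital C*-algebra $\cl A$, then there are a
Hilbert space $\cl H$, a unital $*$-homomorphism
$\pi : \cl A \to B(\cl H)$ and a unit vector $\psi \in \cl H$ such that
$\tau(a) = \inner{\pi(a)\psi}{\psi}$ for all $a \in \cl A$.

The remaining types of strategy are as follows.
\begin{itemize}
\item An {\bf l-strategy} is a convex combination of families
$\delta_{f(v),x}\delta_{g(w),y}$, where $f,g : V(G) \to V(H)$ are arbitrary
maps.
\item A {\bf qa-strategy} is a limit of q-strategies.
\item A {\bf vect-strategy} is a non-negative family
$\inner{h_{v,x}}{k_{w,y}}$, where $\sum_x h_{v,x}$ and $\sum_y k_{w,y}$ are
orthogonal decompositions of one fixed unit vector for all $v$ and $w$.
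\end{itemize}
When $H=G$, the family $\delta_{v,x}\delta_{w,y}$ is a strategy of all five
types. Indeed, one takes $f$ and $g$ to be the identity map, and takes the
projections, or the vectors, to be the scalars $\delta_{v,x} \in \bb C$.

\end{document}
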